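# Fire Containment on Trees and Non-Uniform $k$-Center by Averaging LP Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Resource Minimization for Fire Containment (RMFC) asks how many vertices must be fireproofed per time step to keep a spreading fire away from a given set of vertices. Blauth, Nöbel, and Zenklusen determined its approximability on trees. They gave a PTAS for a smooth variant, and derived from it an optimal $2$-approximation and an asymptotic PTAS. We give a short, self-contained, deterministic proof of these results. Our algorithm solves the natural linear program repeatedly and adds up the solutions. It branches on a vertex only when the value accumulated there passes a threshold, and at the end it rounds the average.

The same argument gives a deterministic $(1+\varepsilon,8)$-approximation for smooth non-uniform $k$-center. Previously, a budget violation of $1+\varepsilon$ came with dilation $15+\varepsilon$, or with dilation $8+\varepsilon$ using randomization.

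# 1 Introduction

Hartnell's firefighter model [6] is a basic description of how a harmful process spreads through a network and how it can be stopped. A fire breaks out at the *root* $r$ of a graph. In each step we may fireproof $B$ vertices that are not burning, after which the fire moves to all unprotected neighbors of burning vertices. *Resource Minimization for Fire Containment* (RMFC) asks for the least $B$ with which a given set of *terminals* can be saved.

On trees, where we call the problem RMFC-T, it is NP-hard to decide whether $B=1$ suffices [7]. This rules out approximation factors below $2$, unless $\mathrm P=\mathrm{NP}$. Chalermsook and Chuzhoy [5] obtained an $O(\log^* n)$-approximation and showed that the natural linear program (LP) has a matching integrality gap. Adjiashvili, Baggio, and Zenklusen [1] combined the LP with enumeration to reach a factor of $12$. Rahgoshay and Salavatipour [9] improved the constant and gave an asymptotic approximation scheme with quasi-polynomial running time. Finally, Blauth, Nöbel, and Zenklusen [2] gave a PTAS for a *smooth* version of the problem, which implies both a $2$-approximation and an asymptotic PTAS. Their proof uses sparsified LP solutions, a dynamic program, a thinned "core" of the optimal solution, and two interleaved kinds of guessing.

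A close relative is *Non-Uniform $k$-Center* (NUkC), introduced by Chakrabarty, Goyal, and Krishnaswamy [4]. Here a metric space must be covered by prescribed numbers of balls of prescribed radii. An $(\alpha,\beta)$-approximation may use $\alpha$ times as many balls and dilate them by $\beta$. With considerable further work, [2] obtains a $(1+\varepsilon,15+\varepsilon)$-approximation for the smooth version, and hence a $(2,15+\varepsilon)$-approximation for NUkC.

Blauth and Prüßner [3] recently found a much simpler enumeration for smooth NUkC, which samples points according to an optimal dual solution. It yields a *randomized* $(1+\varepsilon,8+\varepsilon)$-approximation. Their deterministic version loses a factor of $2$ in the budget, so it does not recover the guarantees of [2]. This leaves the following question.

- Do the deterministic guarantees of [2] have a short proof?

## 1.1 Our results

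We show that they do. First, we reprove the two results of [2] for trees.

**Theorem 1.1.** *RMFC-T can be approximated within a factor of $2$ in deterministic polynomial time.*

**Theorem 1.2.** *For each fixed $\varepsilon>0$, a solution to RMFC-T with budget at most $\lceil(1+\varepsilon)B^*\rceil$, where $B^*$ is the optimal budget, can be found in deterministic polynomial time.*

As in [2], both follow from a PTAS for the smooth problem (Theorem 2.1). The one new ingredient is the guessing procedure of Section 3, whose analysis consists of two counting arguments. It needs no sparsification, dynamic programming, duality, or randomness, and it uses no structural property of an optimal solution.

For NUkC, the same procedure strengthens the result of [2].

**Theorem 1.3.** *NUkC has a deterministic polynomial-time $(2,8)$-approximation.*

This follows from a deterministic $(1+\varepsilon,8)$-approximation for the smooth version (Theorem 4.1).

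Our proofs use only one external result: an extreme point of a rational polytope given by explicit inequalities can be found, or emptiness detected, in polynomial time.

## 1.2 Further related work

The framework around our guessing procedure is not new, although we prove everything we use.

- Compression (Lemma 2.4), extreme-point rounding (Lemma 2.5), and the plan of guessing near the root while rounding elsewhere come from [1].
- The smooth problems, and our cutoff between guessing and rounding, come from [2].
- The reduction from fractional ball covers to trees (Lemma 4.2) is from [4]. Branching on well-separated points also appears there.

The closest precursor of our procedure is the mixing step in [2, Section 3.2], which also averages LP solutions computed under a growing set of forbidden vertices. There, each LP solution is sparsified and guesses are made about its support. Every round thus incurs its own guessing cost, so only a constant number of solutions are averaged. We guess on *accumulated* values, with thresholds that depend on the level. This bounds the number of guesses independently of the number of rounds.

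Averaging iterates while steering away from overloaded coordinates is also familiar from fractional packing algorithms [8]. Finally, [3] contains a deterministic $(O_\varepsilon(1),2+\varepsilon)$-approximation for smooth NUkC, which is incomparable to our results.

## 1.3 Organization of the paper

Section 2 reduces the PTAS to a statement about guessing, which Section 3 proves. Section 4 treats NUkC. Sections 5 to 7 contain the proofs of the compression lemma, the rounding lemmas, and the remaining reductions.

# 2 High-level outline of our approach

Let $G=(V,E)$ be a tree with root $r$, height $L$, and $n$ vertices. Let $\Gamma\subseteq V\setminus\{r\}$ be a nonempty set of terminals. *Level* $\ell$ is the set $V_\ell$ of vertices at distance $\ell$ from $r$. As in [2], the root is at the bottom, so lower levels are closer to it. Let $P_v$ be the vertex set of the path from $r$ to $v$, without $r$.

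A set $R\subseteq V\setminus\{r\}$ *protects* $t$ if it meets $P_t$. It is a *solution* if it protects every terminal. We write $R_\ell:=R\cap V_\ell$ and $R_{\le\ell}:=R_1\cup\dots\cup R_\ell$. In its standard formulation, RMFC-T asks for a solution minimizing $\max_\ell|R_\ell|$.

Vectors are extended by zero outside their index set, and $x(S):=\sum_{v\in S}x_v$. Running times omit a factor polynomial in the input size.

## 2.1 Smooth RMFC on trees

In *smooth* RMFC-T (SRMFC-T), we are given budgets $B_1,\dots,B_L\ge0$. With $B_{\le\ell}:=B_1+\dots+B_\ell$, we seek a solution $R$ of minimum *stretch*, which is the least $\alpha$ such that $|R_{\le\ell}|\le\alpha B_{\le\ell}$ for all $\ell$.

**Theorem 2.1.** *SRMFC-T has a deterministic PTAS.*

Once the optimal stretch has been guessed, the constraints have integer right-hand sides. We call integers $0=c_0\le c_1\le\dots\le c_L$ *capacities*, and say that $R$ *respects* them if $|R_{\le\ell}|\le c_\ell$ for all $\ell$. Section 7 derives Theorems 2.1, 1.1, and 1.2 from the following statement.

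**Theorem 2.2.** *Let $0<\varepsilon\le\frac14$, and let $c$ be capacities with $1\le c_L\le n$. In time $n^{O(\varepsilon^{-6})}$, we can either find a solution $R$ with $|R_{\le\ell}|\le(1+7\varepsilon)c_\ell$ for all $\ell$, or conclude that no solution respects $c$.*

Our algorithm always halts within this time and checks its output. In the analysis, we may therefore assume that some solution respects $c$.

## 2.2 Compression

Replacing a vertex by an ancestor other than the root never loses protection. This has the following consequence.

**Observation 2.3.** *A solution that respects capacities $c$ can be turned efficiently into a solution with at most $c_\ell-c_{\ell-1}$ elements on each level $\ell$.*

Applying this after rounding the capacities up leaves only logarithmically many levels in use. The proofs of both statements are in Section 5.

**Lemma 2.4.** *We can efficiently compute levels $a_1<\dots<a_J$ and integers $k_1,\dots,k_J\ge0$ such that*

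1. *$J\le1+\log_{1+\varepsilon}n$, and $c_{a_{j+1}}>(1+\varepsilon)c_{a_j}$ for $j<J$,*
2. *$k_1+\dots+k_j\le(1+\varepsilon)c_{a_j}$ for all $j\in[J]$, and*
3. *some solution $\mathrm{OPT}$ has at most $k_j$ elements on each level $a_j$, and none on any other level.*

We fix such a solution OPT. We call $W_j:=V_{a_j}$ the $j$-th *layer*, and set $W:=W_1\cup\dots\cup W_J$.

## 2.3 LP rounding and top-bottom separation

The characteristic vector of OPT lies in the polytope
$$Q:=\left\{x\in[0,1]^W:\ x(W_j)\le k_j\ \ \forall j\in[J],\quad x(P_t)\ge1\ \ \forall t\in\Gamma\right\}.$$
Fractional solutions can be rounded with a small additive error (see Section 6.1 for the proof).

**Lemma 2.5.** *Let $U$ be a set of vertices of a rooted tree. Let $z\ge0$ be supported on $m$ given levels, with $z(P_t)\ge1$ for all $t\in U$. We can efficiently find sets $R'$ and $R''$ within these levels such that $R'\cup R''$ protects $U$, $|R'_\ell|\le z(V_\ell)$ for all $\ell$, and $|R''|\le m$.*

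This error is affordable once the capacity exceeds
$$N:=\lceil J/\varepsilon\rceil=O(\varepsilon^{-2}\log n).$$
Let $h$ be the number of indices $j$ with $c_{a_j}\le N$. We call layers $1,\dots,h$ the *bottom* layers and the others the *top* layers. Their unions are $W_{\rm bot}$ and $W_{\rm top}$.

**Observation 2.6.** *Suppose that a set $R$ consists of at most $k_j/(1-2\varepsilon)$ elements from each layer $j$, together with at most $J$ further elements from top layers. Then $|R_{\le\ell}|\le(1+7\varepsilon)c_\ell$ for all $\ell$.*

*Proof.* The claim is trivial for $\ell<a_1$. Otherwise, let $j$ be largest with $a_j\le\ell$. By Lemma 2.4(2), elements of the first kind contribute at most $\frac{1+\varepsilon}{1-2\varepsilon}c_\ell\le(1+6\varepsilon)c_\ell$. The further elements contribute only if $j>h$, and in that case $J\le\varepsilon N\le\varepsilon c_\ell$. □

What remains is to deal with the bottom layers. This is the purpose of the next theorem.

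**Theorem 2.7.** *In time $n^{O(\varepsilon^{-6})}$, we can compute a list of pairs $(A,y)$, one of which satisfies $A\subseteq\mathrm{OPT}\cap W_{\rm bot}$, $y\in Q$, and*
$$y(P_t\cap W_{\rm top})\ge1-2\varepsilon\qquad\text{for each terminal $t$ not protected by $A$.}$$

*Proof of Theorem 2.2.* For each pair $(A,y)$ on the list, let $U$ be the set of terminals not protected by $A$. Let $z$ be the restriction of $y/(1-2\varepsilon)$ to the top layers. If Lemma 2.5 applies to $U$ and $z$, form the solution $R=A\cup R'\cup R''$, and return it if it meets the required bounds.

For the pair promised by Theorem 2.7, the lemma does apply. The set $A$ has at most $k_j$ elements in each bottom layer $j$, the set $R'$ has at most $k_j/(1-2\varepsilon)$ in each top layer $j$, and $|R''|\le J$. Observation 2.6 completes the proof. □

# 3 LP-guided guessing

We now prove Theorem 2.7. We compute $N$ points of $Q$ one after another and keep their sum $s$. As soon as $s_v$ becomes large for a bottom vertex $v$, we guess whether $v\in\mathrm{OPT}$. If so, we fireproof $v$. If not, we forbid $v$ in all later rounds, which freezes $s_v$. In the end, every bottom vertex is either fireproofed or has a small average value.

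What counts as large depends on the layer. For $j\in[h]$, let
$$\delta_j:=\frac{\varepsilon}{(h-j+1)(h-j+2)},\qquad\text{so that}\qquad\sum_{j=1}^h\delta_j\le\varepsilon.$$
Lower layers have geometrically smaller budgets, so they can afford these polynomially smaller thresholds.

> **Algorithm 1**
>
> 1. Set $A\leftarrow\emptyset$, $D\leftarrow\emptyset$, and $s\leftarrow0$.
> 2. Repeat $N$ times:
>    - Find $x\in Q$ with $x(D)=0$, and set $s\leftarrow s+x$. If there is no such $x$, abandon this branch.
>    - For each $j\in[h]$ and each $v\in W_j\setminus(A\cup D)$ with $s_v>\delta_jN$, **branch** into two cases: add $v$ to $A$, or add $v$ to $D$.
> 3. Put $(A,s/N)$ on the list.

## 3.1 Proof of correctness

Follow the execution path that adds $v$ to $A$ exactly when $v\in\mathrm{OPT}$. On this path $D\cap\mathrm{OPT}=\emptyset$, so the characteristic vector of OPT is always a valid choice for $x$, and the path is never abandoned. It ends with $A\subseteq\mathrm{OPT}\cap W_{\rm bot}$. Moreover, $y:=s/N\in Q$ by convexity.

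Let $j\in[h]$ and $v\in W_j\setminus A$. If $s_v$ ever exceeds $\delta_jN$, then $v$ enters $D$ in that same round, and $s_v$ never changes again. One round adds at most $1$ to $s_v$, so
$$y_v\le\delta_j+\tfrac1N.$$

Now let $t$ be a terminal not protected by $A$. The path $P_t$ avoids $A$ and has at most one vertex in each layer. Hence
$$y(P_t\cap W_{\rm bot})\le\sum_{j=1}^h\delta_j+\frac hN\le2\varepsilon.$$
Since $y(P_t)\ge1$, we get $y(P_t\cap W_{\rm top})\ge1-2\varepsilon$.

## 3.2 Proof of runtime

Consider any execution path. At all times $s(W_j)\le Nk_j$. We branch at most once on each vertex of $W_j$, and only if its entry of $s$ exceeds $\delta_jN$. So we branch at most $k_j/\delta_j$ times in layer $j$.

For $j\le h$, Lemma 2.4 and $c_{a_h}\le N$ give $k_j\le(1+\varepsilon)c_{a_j}\le(1+\varepsilon)^{1-(h-j)}N$. The number of branchings on the path is therefore at most
$$M:=\sum_{j=1}^h\frac{k_j}{\delta_j}\le\frac{(1+\varepsilon)N}{\varepsilon}\sum_{i\ge0}\frac{(i+1)(i+2)}{(1+\varepsilon)^i}=\frac{2(1+\varepsilon)^4N}{\varepsilon^4}=O(\varepsilon^{-6}\log n).\tag{1}$$
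Thus there are at most $2^M=n^{O(\varepsilon^{-6})}$ execution paths, and each solves at most $N$ linear programs. This proves Theorem 2.7. □

# 4 Adaptation to Non-Uniform $k$-Center

## 4.1 Problem definition and main result

An instance consists of a metric space $(X,d)$ with $n\ge2$ points, radii $r_1\ge\dots\ge r_L\ge0$, and budgets $B_1,\dots,B_L\ge0$. A pair $(v,\ell)\in X\times[L]$ is a *ball on level $\ell$*. It *covers $p$ with dilation $\beta$* if $d(p,v)\le\beta r_\ell$.

Let $C$ be a set of balls that covers $X$ with dilation $\beta$.

- In NUkC, the budgets are integers, and $C$ is *$(\alpha,\beta)$-feasible* if $|C_\ell|\le\alpha B_\ell$ for all $\ell$.
- In smooth NUkC (SNUkC), $C$ is *$(\alpha,\beta)$-feasible* if $|C_{\le\ell}|\le\alpha B_{\le\ell}$ for all $\ell$.

An *$(\alpha,\beta)$-approximation* returns an $(\alpha,\beta)$-feasible set or correctly reports that no $(1,1)$-feasible set exists. This is the definition used in [2]. To minimize the dilation, one tries all ratios $d(p,q)/r_\ell$ with $r_\ell>0$.

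**Theorem 4.1.** *For each fixed $\varepsilon>0$, SNUkC has a deterministic polynomial-time $(1+\varepsilon,8)$-approximation.*

We prove this with $1+7\varepsilon$ in place of $1+\varepsilon$, for $\varepsilon\le\frac14$. As before, the output can be checked, so we assume that a $(1,1)$-feasible set exists.

## 4.2 Ingredients of the algorithm

A minimal $(1,1)$-feasible set has at most $n$ balls, so it respects the capacities $c_\ell:=\min\{n,\lfloor B_{\le\ell}\rfloor\}$. The only property of solutions used for Observation 2.3 and Lemma 2.4 is that an element may be moved to a lower level. Balls have this property too, because their radius can only grow. Observation 2.6 is a pure counting statement. We may therefore reuse all three results, along with $J$, $k_j$, $N$, $h$, $\delta_j$, and OPT.

From now on, $(v,j)$ denotes the ball with center $v$ in layer $j$. Its radius is $\rho_j:=r_{a_j}$. Let $\mathrm{Ball}(p,\rho):=\{v\in X:d(p,v)\le\rho\}$, and define
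$$\mathrm{cov}_j(x,p):=\sum_{v\in\mathrm{Ball}(p,\rho_j)}x_{v,j},$$
$$Q:=\Big\{x\in[0,1]^{X\times[J]}:\ \sum_{v\in X}x_{v,j}\le k_j\ \ \forall j\in[J],\quad\sum_{j=1}^J\mathrm{cov}_j(x,p)\ge1\ \ \forall p\in X\Big\}.$$
The following lemma takes the place of Lemma 2.5 (see Section 6.2 for the proof).

**Lemma 4.2.** *Let $U\subseteq X$. Let $z\ge0$ be supported on $m$ given layers, with $\sum_j\mathrm{cov}_j(z,p)\ge1$ for all $p\in U$. We can efficiently find sets $C'$ and $C''$ of balls in these layers such that $C'\cup C''$ covers $U$ with dilation $8$, $C'$ has at most $\sum_vz_{v,j}$ balls in each layer $j$, and $|C''|\le m$.*

## 4.3 Enumeration approach for SNUkC

We now accumulate the coverage that each point receives from each layer. Since balls may overlap, we branch only on a well-separated set $S_j$ of points in layer $j$. One guess then settles all nearby points.

> **Algorithm 2**
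>
> 1. Set $S_j\leftarrow\emptyset$ and $A_j\leftarrow\emptyset$ for $j\in[h]$. Set $D\leftarrow\emptyset$, $s\leftarrow0$, and $y\leftarrow0$.
> 2. Repeat $N$ times:
>    - Find $x\in Q$ with $x(D)=0$. If there is no such $x$, abandon this branch.
>    - Add $x/N$ to $y$. Add $\min\{1,\mathrm{cov}_j(x,p)\}$ to $s_{p,j}$ for all $p\in X$ and $j\in[J]$.
>    - While there are $j\in[h]$ and $p\in X$ with $s_{p,j}>\delta_jN$ and with no point of $S_j$ within distance $2\rho_j$ of $p$: add $p$ to $S_j$, and **branch** into two cases: add $p$ to $A_j$, or add $\mathrm{Ball}(p,3\rho_j)\times\{j\}$ to $D$.
> 3. For $j\in[h]$, open balls in layer $j$ at a maximal set $A'_j\subseteq A_j$ whose pairwise distances exceed $6\rho_j$.
> 4. Let $U$ be the set of points that have distance more than $2\rho_j$ from $A_j$ for every $j\in[h]$. If possible, apply Lemma 4.2 to $U$ and the restriction of $y/(1-2\varepsilon)$ to the top layers, and open the resulting balls.
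> 5. Return the opened balls if they form a $(1+7\varepsilon,8)$-feasible set.

*Proof of Theorem 4.1.* We first bound the running time. The sets $\mathrm{Ball}(p,\rho_j)$ for $p\in S_j$ are pairwise disjoint. Hence each round contributes at most $k_j$ to $\sum_{p\in S_j}s_{p,j}$, which gives $|S_j|\le k_j/\delta_j$. By (1), there are at most $2^M=n^{O(\varepsilon^{-6})}$ execution paths.

For correctness, follow the path that adds $p$ to $A_j$ exactly when OPT contains a ball $(v,j)$ with $d(p,v)\le3\rho_j$. Then $D\cap\mathrm{OPT}=\emptyset$ throughout, so the path is never abandoned, and it ends with $y\in Q$.

Consider the bottom layers. Each point of $A'_j$ is within distance $3\rho_j$ of the center of a layer-$j$ ball of OPT, and no center is that close to two of them. So $|A'_j|\le k_j$. By maximality of the sets $A'_j$, each point outside $U$ is within distance $2\rho_j+6\rho_j$ of some $A'_j$. It is thus covered with dilation $8$.

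Now let $p\in U$ and $j\in[h]$. Suppose that $s_{p,j}$ exceeds $\delta_jN$ for the first time in some round. At the end of that round, some $q\in S_j$ satisfies $d(p,q)\le2\rho_j$. Since $p\in U$, we have $q\notin A_j$, and therefore
$$\mathrm{Ball}(p,\rho_j)\times\{j\}\subseteq\mathrm{Ball}(q,3\rho_j)\times\{j\}\subseteq D.$$
So $s_{p,j}$ never changes again. In all cases, $s_{p,j}\le\delta_jN+1$ at the end.

Every $x\in Q$ satisfies $\sum_j\min\{1,\mathrm{cov}_j(x,p)\}\ge1$, so $\sum_{j=1}^Js_{p,j}\ge N$. Hence
$$\sum_{j>h}\mathrm{cov}_j(y,p)\ge\frac1N\sum_{j>h}s_{p,j}\ge1-\sum_{j\le h}\Big(\delta_j+\frac1N\Big)\ge1-2\varepsilon.$$
Thus Lemma 4.2 applies in step 4, and $U$ is also covered with dilation $8$. By Observation 2.6, the set $C$ of opened balls satisfies $|C_{\le\ell}|\le(1+7\varepsilon)c_\ell\le(1+7\varepsilon)B_{\le\ell}$ for all $\ell$. □

# 5 Compression

*Proof of Observation 2.3.* Sort the elements of the solution by nondecreasing level. If the $i$-th element is on level $\ell'$, then $c_{\ell'}\ge i$. Move it to the lowest level $\ell$ with $c_\ell\ge i$, and note that $1\le\ell\le\ell'$. Level $\ell$ receives only elements whose index satisfies $c_{\ell-1}<i\le c_\ell$. □

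*Proof of Lemma 2.4.* Let $a_1$ be the first level with positive capacity. Given $a_j$, let $a_{j+1}$ be the first level whose capacity exceeds $(1+\varepsilon)c_{a_j}$. If there is none, set $J:=j$ and $a_{J+1}:=L+1$. Property 1 follows because $c_{a_1}\ge1$ and $c_{a_J}\le n$.

Set $k_j:=c_{a_{j+1}-1}-c_{a_j-1}$. Then $k_1+\dots+k_j=c_{a_{j+1}-1}\le(1+\varepsilon)c_{a_j}$, which is property 2.

Finally, let $c'_\ell:=\sum_{j:\,a_j\le\ell}k_j$. For $a_j\le\ell<a_{j+1}$ we have $c'_\ell=c_{a_{j+1}-1}\ge c_\ell$, and for $\ell<a_1$ we have $c'_\ell=c_\ell=0$. So a solution that respects $c$ also respects $c'$. Applying Observation 2.3 to $c'$ gives property 3. □

# 6 Rounding fractional solutions

## 6.1 Rounding on trees

*Proof of Lemma 2.5.* Consider the vectors $x\ge0$, indexed by the vertices of the $m$ levels, that satisfy $x(P_t)\ge1$ for $t\in U$ and $x(V_\ell)\le z(V_\ell)$ for each of these levels. They form a polytope containing $z$. Let $x$ be an extreme point, and set
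$$S:=\mathrm{supp}(x),\qquad T:=\{v\in S:x(P_v)=1\},\qquad R':=\{v\in S:x_v=1\},\qquad R'':=S\setminus T.$$
Clearly $|R'_\ell|\le z(V_\ell)$.

Since $x$ is extreme, the tight path and level constraints, restricted to the variables in $S$, have rank $|S|$. After this restriction, a tight path constraint for $t$ reads $x(P_v)=1$, where $v$ is the highest vertex of $S\cap P_t$. This vertex lies in $T$, so there are at most $|T|$ distinct such equations. Hence $|S|\le|T|+m$, that is, $|R''|\le m$.

For $t\in U$, let $u$ be the lowest vertex of $S\cap P_t$, so that $x(P_u)=x_u$. If $u\in T$, then $u\in R'$, and otherwise $u\in R''$. In both cases, $t$ is protected. □

## 6.2 From metric spaces to trees

*Proof of Lemma 4.2.* We may assume $U\ne\emptyset$. Renumber the given layers as $1,\dots,m$, keeping their order. Let $\sigma_j$ be $\rho_j$ rounded up to an integer power of two, with $\sigma_j:=0$ if $\rho_j=0$. Define $f_j(p):=\sum_{i=j}^m\mathrm{cov}_i(z,p)$ and $f_{m+1}:=0$.

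We construct sets $U=U_{m+1}\supseteq U_m\supseteq\dots\supseteq U_1$. To obtain $U_j$, scan $U_{j+1}$ in order of nondecreasing $f_{j+1}$. If the current point $p$ is within distance $2\sigma_j$ of a point already placed in $U_j$, let $\pi_j(p)$ be such a point. Otherwise, place $p$ in $U_j$ and set $\pi_j(p):=p$. Then the pairwise distances in $U_j$ exceed $2\sigma_j$, and all $p\in U_{j+1}$ satisfy
$$d(p,\pi_j(p))\le2\sigma_j\qquad\text{and}\qquad f_{j+1}(\pi_j(p))\le f_{j+1}(p).$$

Form a tree whose level $j$ is $U_j\times\{j\}$ for $j\in[m+1]$. The parent of $(p,j+1)$ is $(\pi_j(p),j)$, and level $1$ is attached to a new root. Give $(p,j)$ the value $\mathrm{cov}_j(z,p)$ for $j\le m$, and give level $m+1$ the value zero. The sets $\mathrm{Ball}(p,\rho_j)$ for $p\in U_j$ are disjoint, so level $j\le m$ has total value at most $\sum_vz_{v,j}$.

Fix $p=p_{m+1}\in U$, and let $(p_j,j)$ be the ancestor of $(p,m+1)$ on level $j$. The total value on this path is
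$$\sum_{j=1}^m\big(f_j(p_j)-f_{j+1}(p_j)\big)\ge\sum_{j=1}^m\big(f_j(p_j)-f_{j+1}(p_{j+1})\big)=f_1(p_1)\ge1.$$
So Lemma 2.5 applies. It returns sets $C'$ and $C''$ of the required sizes whose union contains, for each $p\in U$, some ancestor $(p_j,j)$ with $j\le m$.

It remains to show that $d(p,p_j)\le8\rho_j$. If $i<m$ and $\sigma_i=\sigma_{i+1}$, then the distances in $U_{i+1}$ already exceed $2\sigma_i$, so $p_i=p_{i+1}$. Thus each distinct value among $\sigma_j,\dots,\sigma_m$ accounts for at most one nonzero step, and
$$d(p,p_j)\le\sum_{i=j}^md(p_{i+1},p_i)\le2\sigma_j\left(1+\tfrac12+\tfrac14+\cdots\right)=4\sigma_j\le8\rho_j.\qquad\square$$

# 7 Additional proofs

*Proof of Theorem 2.1.* Let $0<\varepsilon\le1$. The optimal stretch $\alpha^*$ makes some constraint tight, so it has the form $i/B_{\le\ell}$ with $i\in[n]$ and $B_{\le\ell}>0$. For each of these at most $nL$ candidates $\alpha$, apply Theorem 2.2 with accuracy $\varepsilon/7$ and capacities $c_\ell:=\min\{n,\lfloor\alpha B_{\le\ell}\rfloor\}$. Return the best solution found. For $\alpha=\alpha^*$, an optimal solution respects $c$, so we obtain stretch at most $(1+\varepsilon)\alpha^*$. □

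*Proof of Theorems 1.1 and 1.2.* The smooth instance with all budgets equal to $1$ has optimal stretch at most $B^*$. Theorem 2.1 gives a solution of some stretch $\alpha\le(1+\varepsilon)B^*$, and this solution respects the capacities $c_\ell:=\lceil\alpha\rceil\ell$. Observation 2.3 turns it into a solution with at most $\lceil\alpha\rceil\le\lceil(1+\varepsilon)B^*\rceil$ vertices per level. This proves Theorem 1.2, and taking $\varepsilon=1$ proves Theorem 1.1. □

*Proof of Theorem 1.3.* A $(1,1)$-feasible set for NUkC is also $(1,1)$-feasible for SNUkC. If one exists, Theorem 4.1 with $\varepsilon=1$ gives a cover with dilation $8$ that respects the integer capacities $c_\ell:=2B_{\le\ell}$. Observation 2.3 turns it into such a cover with at most $2B_\ell$ balls on each level $\ell$. □
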